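\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\ex}{{\rm ex}}
\newcommand{\bal}{{\rm bal}}
\newcommand{\ot}{{\rm ot}}

\title{Tur\'an numbers and the thresholds\\ for unavoidable chromatic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caro, Hansberg and Montejano asked how many edges of each color force a $2$-coloring of $K_n$ to contain a copy of a graph $G$ with half of its edges red, or copies with every possible number of red edges. When these thresholds exist, they are denoted by $\bal(n,G)$ and $\ot(n,G)$, and $G$ is called balanceable and omnitonal, respectively. We prove that $\ot(n,G)=\ex(n,G)+\mathcal O(n)$ for every omnitonal graph. For a balanceable graph, let $d$ be the least degeneracy of a bipartite subgraph with half of the edges. We prove that $\bal(n,G)=\mathcal O(n)$ if and only if $d=1$, and that otherwise $\bal(n,G)=n^{2-\Theta(1/d)}$, with absolute implied constants. Every bipartite Tur\'an number is, up to $\mathcal O(n)$, a balancing number, so every rational exponent in $(1,2)$ occurs. We also settle both complexity problems of Caro, Hansberg and Montejano: recognizing balanceable or omnitonal graphs is NP-complete, and recognizing amoebas is equivalent to graph isomorphism.
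\end{abstract}

\section{Introduction and problem setting}

A large $2$-colored complete graph in which both colors are well represented contains more than the monochromatic cliques promised by Ramsey's theorem. Confirming a conjecture of Bollob\'as, Cutler and Mont\'agh \cite{CuMo} showed that, if each color has positive density, then there is a $K_{2t}$ in which one color forms exactly a $K_t$ or exactly a $K_{t,t}$. Fox and Sudakov \cite{FoSu} found the right dependence on the density. Caro, Hansberg and Montejano \cite{CHM} turned this into a Tur\'an-type theory. They showed that subquadratically many edges of each color suffice, and characterized the graphs $G$ that must then appear with a prescribed number of red edges. They left open the problem of finding good bounds on the corresponding thresholds.

The bound in \cite{CHM} is $\mathcal O(n^{2-1/m})$, where $m$ is a Ramsey number. A theorem of Gir\~ao and Narayanan \cite{GiNa} replaces $m$ by the order of $G$; see \cite{BHMM,CHM2} for refinements. The graphs with a bounded balancing threshold are characterized in \cite{CHM2}, where examples with thresholds $\Omega(n^{2-\varepsilon})$ are also given. Sharp results are known for particular families, such as stars, paths, cycles and bipartite amoebas \cite{CHM,DEHV}. In this paper we identify, for every graph, what controls these thresholds.

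\subsection{Notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\ex(n,G)$ for its Tur\'an number. For $W\subseteq V(G)$, an \emph{induced size} of $G$ is a number of the form $e(G[W])$, and a \emph{cut size} is a number of the form $e(W,V(G)\setminus W)$. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. The least such $d$ is its \emph{degeneracy}. Unions of graphs are disjoint, $pH$ is the union of $p$ copies of $H$, and $[a,b]$ is an interval of integers. In asymptotic statements all graphs other than the host graph are fixed.

In a $2$-coloring of $E(K_n)$, the red and blue graphs are denoted by $R$ and $B$. A copy of $G$ has \emph{tone} $r$ if exactly $r$ of its edges are red. A colored $K_{2t}$ is of \emph{type $A$} if one color forms a $K_t$, and of \emph{type $B$} if one color forms a $K_{t,t}$.

\subsection{Problem setting}

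The following notions are from \cite{CHM}.

\begin{defi}
For $0<r\le \lfloor e(G)/2\rfloor$, let $\bal_r(n,G)$ be the maximum of $\min\{e(R),e(B)\}$ over the $2$-colorings of $K_n$ with no copy of $G$ of tone $r$ or $e(G)-r$. If this is less than $\lfloor\frac12\binom n2\rfloor$ for all large $n$, then $G$ is \emph{$r$-tonal}. For $r=\lfloor e(G)/2\rfloor$ we write $\bal(n,G)$ and call $G$ \emph{balanceable}.
\end{defi}

\begin{defi}
Let $\ot(n,G)$ be the maximum of $\min\{e(R),e(B)\}$ over the $2$-colorings of $K_n$ in which some tone in $[0,e(G)]$ is attained by no copy of $G$. If this is less than $\lfloor\frac12\binom n2\rfloor$ for all large $n$, then $G$ is \emph{omnitonal}.
\end{defi}

\begin{defi}
An \emph{edge-replacement} deletes one edge of a subgraph of $K_n$ and adds another edge of $K_n$. A graph $G$ is an \emph{amoeba} if, for all large $n$, any copy of $G$ in $K_n$ can be transformed into any other by edge-replacements that pass only through copies of $G$. Isolated vertices are ignored here.
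\end{defi}

The parameter that turns out to govern $\bal_r(n,G)$ is the following.

\begin{defi}
For an $r$-tonal graph $G$, let $d_r(G)$ be the least degeneracy of a bipartite subgraph of $G$ with $r$ edges. For $r=\lfloor e(G)/2\rfloor$ we write $d(G)$.
\end{defi}

Such subgraphs exist by Theorem \ref{thm:char}(i) below. Subgraphs with half of the edges were used in \cite{DEHV} to bound a list version of the balancing number.

\subsection{Results}

Our main result, Theorem \ref{thm:bal}, determines the exponent of every balancing number up to an absolute constant factor in its distance from $2$. If $G$ is $r$-tonal and $d=d_r(G)\ge2$, then, for large $n$,
\[
n^{2-2/d}\ \le\ \bal_r(n,G)\ \le\ 2n^{2-c/d},
\]
where $c>0$ is an absolute constant. If $d=1$, then $\bal_r(n,G)=\mathcal O(n)$. In particular, the order and the maximum degree of $G$ play no role. This is the analogue for color patterns of the theorem of Alon, Krivelevich and Sudakov \cite{AKS} on Tur\'an numbers of degenerate graphs.

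The difficulty is that a red copy of a suitable subgraph $F$ is not enough, because the other edges of $G$ have to be blue. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} find induced copies of $F$ at the right density when $F$ has bounded degree on one side. A degenerate graph, however, may have large degrees on both sides. We do not look for an induced copy. Instead, we show that a random embedding creates only $d$ unwanted edges per vertex, and we correct the total with a small set of vertices reserved in advance (Theorem \ref{thm:count}).

A general formula for the exact exponent would solve the bipartite Tur\'an problem. Indeed, by Theorem \ref{thm:univ}, for every bipartite graph $H$ there is a balanceable graph $G$ with
\[
\bal(n,G)=\ex(n,H)+\mathcal O(n).
\]
For omnitonal graphs the answer is more precise. Theorem \ref{thm:ot} states that
\[
\ot(n,G)=\ex(n,G)+\mathcal O(n)\qquad\text{for every omnitonal graph } G,
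\]
and describes the colorings that miss a tone. Equality with $\ex(n,G)$ was shown in \cite{CHM} for bipartite amoebas, and stars show that the linear term cannot be removed in general.

Section \ref{sec:rec} answers Problems 1 and 3 of \cite{CHM}. It is NP-complete to decide whether a graph is omnitonal, and also whether it is balanceable (Theorem \ref{thm:np}). Hardness was known for a more restrictive variant of balanceability \cite{AMS}. Recognizing amoebas is polynomially equivalent to graph isomorphism (Theorem \ref{thm:gi}). Section \ref{sec:open} lists what remains open.

\section{Structural results}

\subsection{Colorings without unavoidable patterns}

We use the following results of Caro, Hansberg and Montejano. Part (iii) is shown in their proofs of (i) and (ii).

\begin{theorem}[{\cite[Theorems 2.4, 2.6 and 2.8]{CHM}}]\label{thm:char}
Let $G$ be a graph and let $t=v(G)$.
\begin{itemize}
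\item[(i)] $G$ is $r$-tonal if and only if $\{r,e(G)-r\}$ contains a cut size and an induced size of $G$.
\item[(ii)] $G$ is omnitonal if and only if every integer in $[0,e(G)]$ is both a cut size and an induced size of $G$. Omnitonal graphs are bipartite.
\item[(iii)] Every $K_{2t}$ of type $A$ or $B$ contains a copy of $G$ of tone $r$ or $e(G)-r$ if $G$ is $r$-tonal, and copies of all tones if $G$ is omnitonal.
\end{itemize}
\end{theorem}

The next lemma is the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:dom}
Let $\Gamma$ be a $K_{s,s}$-free graph, let $0<\delta\le1$, and let $U\subseteq V(\Gamma)$ with $|U|\ge 2s/\delta$. Then at most $s(2/\delta)^s$ vertices have $\delta|U|$ or more neighbors in $U$.
\end{lemma}

\begin{proof}
Each such vertex is a common neighbor of at least $(\delta|U|/2)^s$ ordered $s$-tuples of distinct vertices of $U$. There are at most $|U|^s$ tuples, and each has fewer than $s$ common neighbors.
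\end{proof}

The following dichotomy combines the Ramsey argument of \cite[Theorem 2.1]{CHM} with the removal of vertices of large degree used in \cite{GiNa}.

\begin{lemma}\label{lem:dich}
For every graph $G$, with $t=v(G)$, there are constants $s$ and $C$ such that the following holds for large $n$. Suppose that a $2$-coloring of $K_n$ has $e(R)\le e(B)$ and contains no $K_{2t}$ of type $A$ or $B$. Then $R$ is $K_{s,s}$-free. Moreover, there is a set $V'$ of at least $n-C$ vertices such that, for every $W\subseteq V(G)$, every injection $W\to V'$ extends to an embedding of $G$ in which all edges outside $G[W]$ are blue.
\end{lemma}

\begin{proof}
Choose $q\ge t$ so that every $2$-coloring of $K_{q,q}$ contains a monochromatic $K_{t,t}$, and let $s$ be the Ramsey number of $K_q$. Note that two disjoint monochromatic copies of $K_t$, joined in a single color, form a $K_{2t}$ of type $A$ or $B$ unless their union is monochromatic.

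Suppose that there is a red $K_{s,s}$. At least half of the edges are blue, so by \cite{KST} there is a blue $K_{s,s}$ disjoint from it. Each of the four vertex classes contains a monochromatic $K_q$. By the observation above, these cliques are red in the red $K_{s,s}$ and blue in the blue one. Between a red $K_q$ and a blue $K_q$ there is a monochromatic $K_{t,t}$, which gives a $K_{2t}$ of type $A$, a contradiction.

Let $V'$ be the set of vertices of red degree less than $n/(2t)$. By Lemma \ref{lem:dom}, $|V'|\ge n-C$ with $C=s(4t)^s$. Given an injection $W\to V'$, embed the remaining vertices of $G$ into $V'$ one at a time, avoiding the vertices already used and their red neighbors. At most $C+t+n/2<n$ vertices are excluded at each step.
\end{proof}

\subsection{Prescribing the number of edges}

We now prove the embedding theorem behind our main result. Throughout, $c=1/14400$; we have not tried to optimize this constant.

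\begin{theorem}\label{thm:count}
Let $d,s\ge1$, and let $G$ be a graph with a $d$-degenerate bipartite subgraph on $r\ge 1$ edges. Let $n$ be large, and let $\Gamma$ be a $K_{s,s}$-free graph with $n$ vertices and at least $n^{2-c/d}$ edges. Then there are a set $W\subseteq V(G)$ and an injection $W\to V(\Gamma)$ that maps exactly $r$ edges of $G[W]$ to edges of $\Gamma$.
\end{theorem}

We need two lemmas. The first is the standard two-sided form of dependent random choice \cite{AKS,DRC}, which we prove with the parameters that we use.

\begin{lemma}\label{lem:drc}
Let $q\ge1$, and let $\Gamma$ be a graph with $n$ vertices and at least $n^{2-1/(400q)}$ edges. Then there are sets $U_1,U_2\subseteq V(\Gamma)$ such that, for $i=1,2$, every set of at most $q$ vertices of $U_i$, including the empty set, has at least $n^{3/4}$ common neighbors in $U_{3-i}$.
\end{lemma}

\begin{proof}
Put $b=8q+1$ and $a=4(q+b+1)\le44q$. Let $U_1$ be the common neighborhood of $a$ independent uniformly random vertices. By convexity,
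\[
\mathbb E|U_1|\ge n\bigl(2e(\Gamma)/n^2\bigr)^a\ge 2n^{1-44/400}\ge 2n^{7/8}.
\]
Let $\xi$ count the sequences of $q+b$ vertices of $U_1$, with repetitions allowed, that have fewer than $n^{3/4}$ common neighbors. Then $\mathbb E\xi\le n^{q+b}n^{-a/4}=1/n$. Hence some outcome has $|U_1|-n\xi\ge n^{7/8}$. Fix it, so that $\xi=0$ and $|U_1|\ge n^{7/8}$.

Let $U_2$ be the common neighborhood of $b$ independent uniformly random vertices of $U_1$. Since $\xi=0$, any set of at most $q$ vertices of $U_1$ has at least $n^{3/4}$ common neighbors in $U_2$. The expected number of sequences of $q$ vertices of $U_2$ with fewer than $n^{3/4}$ common neighbors in $U_1$ is at most $n^q(n^{-1/8})^b<1$. So some outcome has no such sequence.
\end{proof}

The second lemma selects the reserved vertices and an order for the others.

\begin{lemma}\label{lem:order}
Let $F$ be a $d$-degenerate bipartite graph without isolated vertices. Its two classes can be named $X$ and $Y$ so that there is a partition $V(F)=X_0\cup Y_0\cup L\cup Z$, together with an order on $L$, satisfying the following.
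\begin{itemize}
\item[(a)] $X_0\subseteq X$, $Y_0\cup Z\subseteq Y$, $|X_0|\le 36d$, and all neighbors of $Z$ lie in $X_0$.
\item[(b)] Each vertex of $L$ has at most $3d$ neighbors among $X_0\cup Y_0$ and the earlier vertices of $L$.
\item[(c)] The number $D$ of edges meeting $Z$ is at least $4d$, or $L=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex \emph{small} if its degree is at most $8d$. We claim that some class $Y$ either consists of small vertices or contains at least $4d$ of them. Indeed, if both classes contain a vertex that is not small, then $v(F)>16d$. Since $e(F)\le d\,v(F)$, more than three quarters of the vertices are small, so one class contains more than $6d$ small vertices.

Add small vertices of $Y$ to $Z$ one at a time, until $D\ge4d$ or $Z=Y$. Then $D<12d$, so the set $S$ of neighbors of $Z$ has $|S|<12d$. Starting from $F-Z$, repeatedly delete a vertex outside $S$ whose current degree is at most $3d$. Let $L$ be the set of deleted vertices, in reverse order of deletion, and let $K\supseteq S$ be the set that remains. If $k=|K\setminus S|>0$, then
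\[
3dk<2e(F[K])\le 2d(k+|S|),
\]
so $k<2|S|$. Thus $|K|\le36d$, and (a) and (b) hold with $X_0=K\cap X$ and $Y_0=K\cap Y$. Finally, if $Z=Y$, then $S=X$ and $L=\emptyset$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $F\subseteq G$ be a $d$-degenerate bipartite graph with $r$ edges and no isolated vertices, and apply Lemma \ref{lem:order} to it. Form a graph $F^+$ by replacing each $z\in Z$ with vertices $z_0,\dots,z_{\deg_F(z)}$ in the class $Y$, where $z_j$ is joined to $j$ of the neighbors of $z$. Let $Z^+$ be the set of new vertices, and let $h=v(F^+)$.

Order $V(F^+)$ by listing $X_0$, $Y_0$, $L$ and $Z^+$ in turn. Let $P(w)$ be the set of earlier neighbors of $w$ in $F^+$. For $w\in L$ we have $|P(w)|\le3d$, while $P(w)\subseteq X_0$ for $w\notin L$. In particular, $|P(w)|\le36d$ for all $w$.

Take $U_1,U_2$ from Lemma \ref{lem:drc} with $q=36d$. We define a random map $\varphi:V(F^+)\to V(\Gamma)$ following the order. Let $N_w$ be the common neighborhood of $\varphi(P(w))$ in $U_1$ if $w\in X$, and in $U_2$ if $w\in Y$. Choose $\varphi(w)$ uniformly from $N_w$. We always have $|N_w|\ge n^{3/4}$. Hence, by successive conditioning,
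\begin{equation}\label{eq:spread}
\text{any $m$ given vertices take $m$ prescribed images with probability at most } n^{-3m/4}.
\end{equation}
Let $\Delta_w$ be the set of vertices of $\Gamma$ with at least $|N_w|/h^2$ neighbors in $N_w$. This set depends only on $\varphi|_{P(w)}$. By Lemma \ref{lem:dom}, its size is at most a constant $C_0$ that does not depend on $n$.

\medskip\noindent
\textit{Claim. With positive probability, $\varphi$ is injective and the following hold.
\begin{itemize}
\item[(1)] If $w\notin L$ and $u$ precedes $w$, then $\varphi(u)\varphi(w)\in E(\Gamma)$ if and only if $u\in P(w)$.
\item[(2)] If $w\in L$, then $\varphi(u)\varphi(w)\in E(\Gamma)$ for at most $4d$ vertices $u$ preceding $w$.
\end{itemize}}

The probability that $\varphi$ is not injective is at most $h^2n^{-3/4}$. If $u$ precedes $w$, then the probability that $\varphi(u)\notin\Delta_w$ and $\varphi(u)\varphi(w)\in E(\Gamma)$ is at most $1/h^2$. So, with probability at least $1/2$, this happens for no pair. It remains to control the vertices $u\notin P(w)$ that precede $w$ and have $\varphi(u)\in\Delta_w$.

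Suppose first that $w\notin L$, so that $P(w)\subseteq X_0$. The images of the vertices of $X_0$ are independent, and all other vertices are embedded later. Therefore, conditioned on $\varphi|_{P(w)}$, a vertex $u\notin P(w)$ takes any given image with probability at most $n^{-3/4}$. Thus $\varphi(u)\in\Delta_w$ with probability at most $C_0n^{-3/4}$.

Now suppose that $w\in L$, put $p=|P(w)|\le 3d$, and fix $d+1$ vertices outside $P(w)$. There are at most $n^pC_0^{d+1}$ ways of assigning images to $P(w)$ and to these vertices so that the latter all land in $\Delta_w$. By \eqref{eq:spread}, the probability of this event is at most
\[
C_0^{d+1}n^{p-3(p+d+1)/4}\le C_0^{d+1}n^{-3/4}.
\]
There are boundedly many choices of vertices in both cases. So, with probability $1-o(1)$, there is no such $u$ for any $w\notin L$, and there are at most $d$ such $u$ for each $w\in L$. This proves the claim. $\diamond$

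\medskip
Fix such a map $\varphi$. Let $W_i$ consist of $X_0\cup Y_0$ and the first $i$ vertices of $L$, and let $\rho_i$ be the number of edges of $G[W_i]$ that are mapped to edges of $\Gamma$. By (1), $\rho_0=e(F[X_0\cup Y_0])\le r-D$. By (2), $\rho_{i+1}\le\rho_i+4d$. All edges of $F-Z$ are mapped to edges, so $\rho_{|L|}\ge r-D$.

Let $i$ be the least index with $\rho_i\ge r-D$. If $i=0$, then $\rho_i=r-D$. Otherwise $L\ne\emptyset$, so $D\ge4d$ and $\rho_i<r-D+4d\le r$. In both cases $r-\rho_i\in[0,D]$, and we may write
\[
r-\rho_i=\sum_{z\in Z}j(z)\qquad\text{with }0\le j(z)\le\deg_F(z).
\]
Put $W=W_i\cup Z$, keep $\varphi$ on $W_i$, and send each $z\in Z$ to $\varphi(z_{j(z)})$. By (1), the image of $z$ is adjacent to the images of exactly $j(z)$ vertices of $W$, all of which are neighbors of $z$ in $F$ and lie in $X_0$. So exactly $r$ edges of $G[W]$ are mapped to edges of $\Gamma$.
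\end{proof}

\section{Balanceable graphs}

\subsection{The exponent}

For the linear case we use a theorem of R\"odl, of which a quantitative form is proved in \cite{SSS}: for every tree $T$ and every $s$, a $K_{s,s}$-free graph on $n$ vertices with no induced copy of $T$ has $\mathcal O(n)$ edges. The same holds for forests, since every forest is an induced subgraph of a tree.

\begin{theorem}\label{thm:bal}
Let $G$ be an $r$-tonal graph and let $d=d_r(G)$. If $d=1$, then $\bal_r(n,G)=\mathcal O(n)$. If $d\ge2$, then there is $\varepsilon=\varepsilon(G)>0$ such that, for large $n$,
\[
n^{2-2/d+\varepsilon}\ \le\ \bal_r(n,G)\ \le\ 2n^{2-c/d}.
\]
\end{theorem}

\begin{proof}
Consider a coloring with no copy of $G$ of tone $r$ or $e(G)-r$. By symmetry, we may assume that $e(R)\le e(B)$. By Theorem \ref{thm:char}(iii), Lemma \ref{lem:dich} applies. The graph $\Gamma=R[V']$ is $K_{s,s}$-free and has at least $e(R)-Cn$ edges. No injection $W\to V'$ with $W\subseteq V(G)$ maps exactly $r$ edges of $G[W]$ to edges of $\Gamma$, since it would extend to a copy of $G$ of tone $r$. By Theorem \ref{thm:count}, $e(\Gamma)<n^{2-c/d}$, and so $e(R)\le2n^{2-c/d}$.

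If $d=1$, then $G$ contains a forest $F$ with $r$ edges. An induced copy of $F$ in $\Gamma$ would give such an injection. Hence $e(\Gamma)=\mathcal O(n)$ and $e(R)=\mathcal O(n)$.

For the lower bound, let $d\ge2$. In each bipartite subgraph of $G$ with $r$ edges, choose a subgraph $F'$ of minimum degree at least $d$. Let $\theta$ be the maximum of $(v(F')-2)/(e(F')-1)$ over the chosen graphs. Since $e(F')\ge d\,v(F')/2$, we have $0<\theta<2/d$.

Take a random graph with edge probability $p=\gamma n^{-\theta}$, where $\gamma>0$ is a small constant. The expected number of copies of each $F'$ is at most $n^{v(F')}p^{e(F')}\le\gamma pn^2$. Delete an edge from each copy, and then pass to a bipartite subgraph with at least half of the remaining edges. For some outcome this gives a bipartite graph $R$ with $\Omega(n^{2-\theta})$ edges that contains no $F'$. By \cite{KST}, $e(R)=o(n^2)$.

Color $R$ red and all other edges blue. The red edges in a copy of $G$ form a bipartite graph with no $F'$, so there are fewer than $r$ of them. Therefore $\bal_r(n,G)\ge e(R)$.
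\end{proof}

The $1$-degenerate graphs are the forests, and a largest forest in a graph with $\kappa$ components has $v(G)-\kappa$ edges. Hence we obtain the following criterion.

\begin{corollary}
A balanceable graph $G$ with $\kappa$ components has $\bal(n,G)=\mathcal O(n)$ if and only if $e(G)\le2(v(G)-\kappa)+1$. Otherwise $\bal(n,G)\ge n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$.
\end{corollary}

\subsection{Tur\'an numbers as balancing numbers}

\begin{theorem}\label{thm:univ}
For every bipartite graph $H$ with at least one edge there is a balanceable bipartite graph $G$ such that, for large $n$,
\[
\ex(n,H)\le\bal(n,G)\le\ex(n,H)+\mathcal O(n).
\]
\end{theorem}

\begin{proof}
Since $\ex(m,H)=o(m^2)$, there is a multiple $M$ of $e(H)$ such that $p=M^2/e(H)$ exceeds $\ex(2M,H)$. Let $G=pH\cup K_{M,M}$, so that $e(G)=2M^2$. The $M^2$ edges of $pH$ form both an induced subgraph and a cut of $G$. Thus $G$ is balanceable.

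Color an extremal $H$-free graph red and its complement blue. A copy of $G$ has at most
\[
p(e(H)-1)+\ex(2M,H)<M^2
\]
red edges, which proves the lower bound.

Conversely, consider a coloring with $e(R)\le e(B)$ and no balanced copy of $G$, and let $V'$ be given by Lemma \ref{lem:dich}. A copy of $pH$ in $R[V']$ would extend to a copy of $G$ in which $K_{M,M}$ is blue, and this copy is balanced. Hence $R[V']$ does not contain $pH$. Deleting the vertices of a maximal family of disjoint copies of $H$ shows that $e(R)\le\ex(n,H)+(C+p\,v(H))n$.
\end{proof}

\section{Omnitonal graphs}

For omnitonal graphs, a single red copy away from the vertices of large degree produces all tones.

\begin{theorem}\label{thm:ot}
For every omnitonal graph $G$ there is a constant $C$ such that the following holds for large $n$. If a $2$-coloring of $K_n$ with $e(R)\le e(B)$ misses some tone of $G$, then $R$ becomes $G$-free after deleting at most $C$ vertices. Consequently,
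\[
\ex(n,G)\le\ot(n,G)\le\ex(n,G)+Cn.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:char}(iii), Lemma \ref{lem:dich} applies to such a coloring. Suppose that $\varphi$ embeds $G$ into $R[V']$, and let $r\in[0,e(G)]$. By Theorem \ref{thm:char}(ii), there is a set $W$ with $e(G[W])=r$. The restriction of $\varphi$ to $W$ extends to a copy of $G$ whose red edges are precisely those of $G[W]$. Thus every tone occurs, a contradiction. So $R[V']$ is $G$-free, and $e(R)\le\ex(n,G)+Cn$.

For the lower bound, color an extremal $G$-free graph red. As $G$ is bipartite, red is the smaller color class, and the tone $e(G)$ is missing.
\end{proof}

\begin{remark}
If $G$ contains a cycle, then $\ex(n,G)$ is superlinear, so $\ot(n,G)=(1+o(1))\ex(n,G)$. The linear error term is needed for stars: for $k\ge4$ we have $\ot(n,K_{1,k})=(k-2)n+\mathcal O(1)$ by \cite[Theorem 4.1]{CHM}, whereas $\ex(n,K_{1,k})=\lfloor(k-1)n/2\rfloor$.
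\end{remark}

The rational exponents conjecture of Erd\H{o}s and Simonovits was recently proved: for every rational $\alpha\in(1,2)$ there is a bipartite graph $H$ with $\ex(n,H)=\Theta(n^\alpha)$. See \cite{rat} for the proof and its history.

\begin{corollary}
For every rational $\alpha\in(1,2)$ there are a balanceable graph $G$ and an omnitonal graph $G'$ with $\bal(n,G)=\Theta(n^\alpha)$ and $\ot(n,G')=\Theta(n^\alpha)$.
\end{corollary}

\begin{proof}
Let $H$ be as above, and take $G$ from Theorem \ref{thm:univ}. Let $G'=H\cup e(H)K_2$. Every integer in $[0,2e(H)]$ is the number of edges in some union of components of $G'$, with $H$ taken whole or not at all. It is therefore an induced size and a cut size, and $G'$ is omnitonal. Since $\ex(n,G')=\ex(n,H)+\mathcal O(n)$, Theorem \ref{thm:ot} completes the proof.
\end{proof}

\section{Recognition problems}\label{sec:rec}

\subsection{Balanceable and omnitonal graphs}

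It is NP-complete to decide, given a bipartite graph $Q$ and an integer $k\ge2$, whether $Q$ contains $K_{k,k}$ \cite{Joh}. After adding isolated vertices, we may assume that $N=v(Q)\ge4k$. Note that a vertex set meets exactly $j$ edges of a graph $G$ if and only if its complement induces $e(G)-j$ edges.

\begin{lemma}\label{lem:gadget}
From $Q$ and $k$ one can construct in polynomial time an integer $z\ge50$ and a bipartite graph $G_0$ with $e(G_0)\ge2z^2$ such that the following hold.
\begin{itemize}
\item[(i)] Every integer in $[0,e(G_0)]$ is a cut size of $G_0$.
\item[(ii)] If $Q$ contains $K_{k,k}$, then every integer in $[0,e(G_0)]$ is an induced size of $G_0$.
\item[(iii)] If $Q$ does not contain $K_{k,k}$, then no vertex set meets exactly $z-1$ edges of $G_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=(N-k+1)k+1$ and $z=2kD-k^2+1$. Then $D-k\ge3N/2$ and $D\le z\le2kD$. Build a graph $J$ from $Q\cup K_{z,z}$ as follows. Attach $k$ leaves to each vertex of $Q$. Then join each vertex of $Q$ to vertices of $K_{z,z}$ until its degree is $D$, using opposite classes of $K_{z,z}$ for the two classes of $Q$. Let $G_0=J\cup K$, where $K$ is a second copy of $K_{z,z}$. This graph is bipartite, and $e(G_0)=2z^2+ND-e(Q)$.

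(i) Ignore the leaves for a moment. Start with all other vertices of $J$ on one side, and move the vertices of $Q$ to the other side one at a time. Each move changes the cut size by at most $D-k\le Nk+1$, and the final size is $N(D-k)-2e(Q)$. At any stage the leaves can add any amount in $[0,Nk]$. So the cut sizes of $J$ include $[0,y]$, where
\[
y=ND-2e(Q)\ge ND-N^2/2\ge 2ND/3\ge z.
\]
The cut sizes of $K$ include $0,z,2z,\dots,z^2$. Hence those of $G_0$ include $[0,z^2+y]$, and $z^2+y\ge e(G_0)/2$. In a bipartite graph the complement of a cut is a cut, so (i) follows.

(ii) For $0\le j\le2k$, put
\[
a_j=jD-k^2+(2k-j)k,\qquad b_j=jD+(N-j)k.
\]
By the choice of $D$, we have $a_j=b_{j-1}+1$ for $j\ge1$, and $a_{2k}=z-1$. Let $U$ be a set of $j$ vertices of $Q$, spanning $\ell$ edges. By adding leaves attached to the other vertices of $Q$, we obtain sets meeting any number of edges in $[jD-\ell,\,b_j-\ell]$.

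We can take $U$ independent, so that $\ell=0$. We can also take $U$ inside the $K_{k,k}$, so that $k^2-(2k-j)k\le \ell\le k^2$. As $(N-j)k\ge k^2$, these two choices together cover $[a_j,b_j]$, and they cover $[0,b_0]$ when $j=0$. Thus subsets of $V(J)$ meet any number of edges in $[0,z-1]$. Adding vertices from one class of $K$, we get any number in $[0,z^2+z-1]$. So the induced sizes of $G_0$ include $[e(J)-z+1,e(G_0)]$.

On the other hand, we can delete the vertices of $J$ one at a time, losing at most $z$ edges at each step: first the leaves, then $Q$, and then the rest. Since $K$ contains induced stars with $0,1,\dots,z$ edges, the induced sizes also include $[0,e(J)]$.

(iii) A set meeting exactly $z-1$ edges avoids both copies of $K_{z,z}$. If it contains $j\le2k-1$ vertices of $Q$, then it meets at most $b_j\le b_{2k-1}=z-2$ edges. If it contains $2k$ vertices of $Q$, then these span at most $k^2-1$ edges, so the set meets at least $2kD-k^2+1=z$ edges.
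\end{proof}

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a graph is omnitonal, and it is NP-complete to decide whether a graph is balanceable.
\end{theorem}

\begin{proof}
Both problems lie in NP by Theorem \ref{thm:char}. By Lemma \ref{lem:gadget}, $G_0$ is omnitonal if and only if $Q$ contains $K_{k,k}$, which proves the first assertion.

For the second, we use a large clique to move the critical induced size to one half of the edges. Put $e_0=e(G_0)$. The equation $\binom{m_0}2=2\binom{w_0}2$ has the solution $(4,3)$, and the map
\[
(m_0,w_0)\mapsto(3m_0+4w_0-3,\ 2m_0+3w_0-2)
\]
takes solutions to solutions. These satisfy $|m_0-\sqrt2w_0|<1$, so we can find one with $20e_0\le w_0\le120e_0$. Put $m=m_0+3$ and $w=w_0+2$. Then
\[
g:=\binom m2-2\binom w2=3m_0-4w_0+1
\]
lies between $w/5$ and $w/4$, because $3\sqrt2-4=0.24\ldots$ and $w_0\ge10^5$.

The number $g+2(z-1)-e_0$ is at least $3e_0\ge3z(z+1)$. It can therefore be written as $za+(z+1)b$ with $a,b\ge z$. Let
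\[
G_1=G_0\cup K_{z,a}\cup K_{z+1,b},\qquad e_1=e(G_1)=g+2(z-1),\qquad G=G_1\cup K_m.
\]
Then $w/5\le e_1<w-1$, and
\begin{equation}\label{eq:half}
\frac{e(G)}2=\frac12\binom m2+\frac{e_1}2=\binom w2+e_1-(z-1).
\end{equation}

We first check that $e(G)/2$ is always a cut size. The graph $K_{z,a}\cup K_{z+1,b}$ has cut sizes running from $0$ to its number of edges in steps of at most $z+1$. By Lemma \ref{lem:gadget}(i), every integer in $[0,e_1]$ is then a cut size of $G_1$. If $x$ is the integer nearest to $(m-\sqrt m)/2$, then
\[
\Bigl|x(m-x)-\frac12\binom m2\Bigr|\le\sqrt m\le \frac{e_1}2.
\]
By \eqref{eq:half}, the corresponding cut of $K_m$ can be completed to a cut of $G$ of size $e(G)/2$.

Since $e_1<w-1$, it also follows from \eqref{eq:half} that an induced subgraph with $e(G)/2$ edges uses exactly $w$ vertices of $K_m$. Such a subgraph therefore exists if and only if some vertex set meets exactly $z-1$ edges of $G_1$. This set must lie in $G_0$, as all other vertices have degree at least $z$. By Lemma \ref{lem:gadget} and Theorem \ref{thm:char}(i), $G$ is balanceable if and only if $Q$ contains $K_{k,k}$.
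\end{proof}

\subsection{Amoebas}

Let $G$ be a graph on $v$ vertices, none of them isolated. For $n\ge v+2$, regard $G$ as a spanning subgraph of $K_n$ by adding isolated vertices. Let $\Sigma_n$ be the set of permutations $\sigma$ of $V(K_n)$ such that $\sigma(G)$ equals $G$ or arises from $G$ by an edge-replacement. Let $\Pi_n$ be the group generated by $\Sigma_n$. This group and criteria of the following kind are due to Caro, Hansberg and Montejano \cite{CHM3}; we include a proof for completeness.

\begin{lemma}\label{lem:orbit}
The graph $G$ is an amoeba if and only if every orbit of $\Pi_{v+2}$ contains an isolated vertex.
\end{lemma}

\begin{proof}
The set $\Sigma_n$ is closed under inverses and contains all automorphisms of $G$. The copies of $G$ that can be reached from $G$ are the graphs $\sigma(G)$ with $\sigma\in\Pi_n$. So $G$ is an amoeba if and only if $\Pi_n$ is the full symmetric group for all large $n$.

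A replacement uses at most two isolated vertices. Hence $\Pi_n$ is generated by $\Pi_{v+2}$ and the permutations of the isolated vertices. An orbit of $\Pi_{v+2}$ with no isolated vertex is therefore invariant under $\Pi_n$, and in that case $G$ is not an amoeba.

Suppose instead that every orbit contains an isolated vertex. Let $n\ge v+3$, and let $y$ lie outside the first $v+2$ vertices. The group $\Pi_n$ contains the transposition $(x\,y)$ for every isolated $x\ne y$. Conjugating by $\Pi_{v+2}$ shows that it contains $(x\,y)$ for every $x\ne y$, so it is the symmetric group.
\end{proof}

\begin{theorem}\label{thm:gi}
Recognizing amoebas is equivalent to graph isomorphism under polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
There are $\mathcal O(v^4)$ edge-replacements in $K_{v+2}$. For given vertices $x$ and $y$, we can thus decide whether some $\sigma\in\Sigma_{v+2}$ maps $x$ to $y$ by polynomially many isomorphism tests for rooted graphs. This determines the orbits of $\Pi_{v+2}$, and Lemma \ref{lem:orbit} applies.

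Conversely, graph isomorphism reduces to the case of two regular graphs $H,H'$ with the same order and degree \cite{Boo}. By taking complements if both are disconnected, we may assume that both are connected. Replace every vertex with two nonadjacent twins. This does not change the answer, since a graph is recovered by halving each class of vertices with equal neighborhoods. All degrees are now even, so neither graph has a bridge.

Let $m=e(H)$. Choose connected graphs $H_1\subset\dots\subset H_m=H$ with $e(H_i)=i$, and let $G$ be the disjoint union of $H'$ and copies of $H_1,\dots,H_{m-1}$. We claim that $G$ is an amoeba if and only if $H'\cong H$.

Suppose that $H'\cong H$, and let $H_0$ consist of two isolated vertices. Delete the last edge from the copy of $H_i$ and add it to the copy of $H_{i-1}$, using an isolated vertex if necessary. This replacement interchanges the two components. So the orbit of each vertex of $H_i$ contains a vertex of $H_{i-1}$ or an isolated vertex. By induction and Lemma \ref{lem:orbit}, $G$ is an amoeba.

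Suppose now that $H'\not\cong H$, and let $\sigma\in\Sigma_{v+2}$. Write $\sigma(G)=G-e+f$, where possibly $e=f$. If the component $\sigma(H')$ does not contain $f$, then it is a component of $G-e$ with $m$ edges, and so it is $H'$. If it contains $f$, then $f$ is not a bridge, so $\sigma(H')-f$ is a component of $G-e$ with $m-1$ edges. That component is $H'-e$ or $H_{m-1}$. The second case is impossible, as the only regular graph obtained by adding an edge inside $H_{m-1}$ is $H$. Thus $V(H')$ is invariant under $\Pi_{v+2}$, and $G$ is not an amoeba.
\end{proof}

\section{Open problems and further research}\label{sec:open}

Theorem \ref{thm:bal} has the right dependence on $d$, but its constant is poor. When $v(G)<d/c$, the bound $\mathcal O(n^{2-1/v(G)})$ that follows from \cite{GiNa} is numerically better.

\begin{problem}
What is the supremum of the constants $c$ such that $\bal(n,G)=\mathcal O(n^{2-c/d(G)})$ for all balanceable graphs $G$?
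\end{problem}

Theorem \ref{thm:count} prescribes how many edges of $G$ are red, but not which ones. Our argument does not give the following stronger statement.

\begin{problem}
Is there an absolute constant $c>0$ such that, for every $d$-degenerate bipartite graph $F$ and every $s$, every large $K_{s,s}$-free graph with $n$ vertices and at least $n^{2-c/d}$ edges contains an induced copy of $F$?
\end{problem}

The only examples we know in which the error term of Theorem \ref{thm:ot} is needed are forests.

\begin{problem}
Does $\ot(n,G)=\ex(n,G)$ hold for all large $n$ whenever $G$ is omnitonal and contains a cycle?
\end{problem}

Finally, we have not addressed Problem 2 of \cite{CHM}, on balanceable complete graphs with an odd number of edges, which is a Diophantine question. Nor have we determined the exponent of the threshold for the patterns of types $A$ and $B$ themselves. There the upper bound of \cite{GiNa} is sharp if the K\H{o}v\'ari--S\'os--Tur\'an bound is.

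\end{document}
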